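# A short proof of Rogalski's theorem on birationally commutative surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogalski proved that the big graded subalgebras of $K[t,t^{-1};\sigma]$, where $K$ is the function field of a surface, all have the same GK-dimension. This dimension is $3$, $4$, $5$ or $\infty$, and when finite it equals $4$ exactly when $\sigma$ is not geometric. We give a short proof over every algebraically closed field, using only classical surface theory. The required part of the Diller–Favre classification is proved along the way.

## 1. Introduction

Let $k$ be an algebraically closed field, $K/k$ a finitely generated extension of transcendence degree $2$, and $\sigma\in\operatorname{Aut}_k(K)$. Let $Q=K[t,t^{-1};\sigma]$, where $tf=\sigma(f)t$. The automorphism $\sigma$ is *geometric* if it is induced by an automorphism of a projective surface with function field $K$. That surface may be taken smooth, because automorphisms lift to the minimal resolution of the normalization.

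A *subspace* will mean a nonzero finite-dimensional $k$-subspace, and $VW$ denotes the span of all products. A *frame* is a subspace of $K$ that contains $1$ and generates $K$ as a field over $k$. A graded subalgebra $A=\bigoplus_{n\ge0}A_n$ of $Q$ is *locally finite* if every $\dim A_n$ is finite. It is *big* if moreover $A_m=Vut^m$ for some $m\geq1$, some frame $V$ and some $u\in K^\times$ [Ro, Definition 6.1].

For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ is bounded above and below by positive constants. We call $a_n$ *exponential* if $a_n\ge\lambda^n$ for some $\lambda>1$ and all large $n$. Recall that
$$\operatorname{GK}A=\sup_S\ \limsup_{n\to\infty}\frac{\log\dim S^n}{\log n},$$
where $S$ runs over the subspaces of $A$ containing $1$. The algebra $A$ has *exponential growth* if $\dim S^n$ is exponential for some such $S$.

**Theorem** (Rogalski [Ro, Theorem 1.1]). *All big locally finite $\mathbb N$-graded subalgebras $A\subseteq Q$ have the same GK-dimension, which belongs to $\{3,4,5,\infty\}$. If it is finite, it equals $4$ if and only if $\sigma$ is not geometric. If it is infinite, $A$ has exponential growth.*

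### Previous work

The geometric case is due to Artin–Van den Bergh [AV, Theorem 1.7] and Rogalski–Zhang [RZ, Theorem 1.6]. The only proof of the full theorem that I know is Rogalski's, which has four parts.

1. The Diller–Favre theory [DF] of stable models and degree growth, which builds on work of Gizatullin, is transferred to arbitrary characteristic. Lonjou–Urech [LU] have since given another construction of stable models.
2. The upper bound uses twisted section rings, regularity theorems of Fujita and Keeler, and Riemann–Roch. In the non-geometric case it requires a special model with an invariant rational fibration.
3. The lower bound uses the Ore condition and [RZ] to reach a sufficiently positive complete linear system. It then restricts to a very general curve and analyses a recursion $e_{n+1}\ge e_n+e_{m(n)}$.
4. Part 3 needs an uncountable field. A theory of "unbalanced points" shows that geometricity is unaffected by extending the field.

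### What is new

We compare dimensions directly with the degree sequence $d_n$ of $\sigma$. The key is an elementary multiplicative inequality for subspaces on a curve (Lemma 1). It leads to explicit bounds that hold for every frame, every $\sigma$ and every $k$ (Proposition 2). These replace parts 2 and 3 and make part 4 unnecessary.

The bounds also give the exact order of growth: if $A$ is finitely generated and $\operatorname{GK}A<\infty$, then
$$\sum_{i\le n}\dim A_i\asymp n^{\operatorname{GK}A}.$$
The lower estimate in [Ro, Lemma 6.3] loses a factor $n^\varepsilon$.

Section 4 replaces part 1 by linear algebra and one contraction lemma. It constructs no stable model and no fibration. The result of that section is due to Diller and Favre, and a reader willing to quote it can skip the section.

Several ideas are borrowed. Restricting to a curve and multiplying by a function with many poles comes from [Ro, §6]. The space $\mathcal N$ below is due to Manin [Ma] and was brought into dynamics in [Ca, BFJ]. Intersection numbers of subspaces appear in [KK]. Following orbits of infinitely near points is in the spirit of [BD, LU], and Lemma 4 adapts the contraction argument of [DF].

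Besides resolution of singularities of surfaces, we use the following classical results: the basic theory of surfaces in [Ha, Chapter V], finiteness of the Picard number, Bertini's theorem, and Kronecker's theorem on algebraic integers.

## 2. The degree sequence

A *model* is a smooth projective surface $X$ with an identification $k(X)=K$. A model $Y$ *dominates* $X$ if the resulting birational map $Y\dashrightarrow X$ is a morphism. This morphism is then a composite of point blow-ups. We identify two models that dominate each other. Any two models are dominated by a third.

Let $N(X)$ be the space of real divisors modulo numerical equivalence. Its dimension is the Picard number of $X$. If $Y$ dominates $X$, pullback embeds $N(X)$ in $N(Y)$ and preserves intersection numbers. Put
$$\mathcal N=\bigcup_X N(X).$$
The Hodge index theorem gives:

**(H)** If $0\ne\theta\in\mathcal N$, $\theta^2\ge0$ and $v\cdot\theta=0$, then $v^2\le0$, with equality only if $v\in\mathbb R\theta$.

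Let $\kappa_X$ be the canonical class of $X$. By the projection formula, the rule $\omega(v)=\kappa_X\cdot v$ for $v\in N(X)$ defines a linear form $\omega$ on $\mathcal N$.

Composing the identification $k(X)=K$ with $\sigma$ gives a model $\sigma X$ with the same underlying surface. Thus $\sigma$ is geometric if and only if $\sigma X=X$ for some model $X$. By transport of structure, $\sigma$ acts on $\mathcal N$ and carries $N(X)$ onto $N(\sigma X)$. This action preserves the intersection form, the form $\omega$, and the integral classes.

Given a subspace $W\subset K$, choose a model $X$ on which the rational map to projective space defined by $W$ is a morphism. Then $W\mathcal O_X$ is an invertible sheaf generated by $W$. Its class $[W]\in\mathcal N$ is nef and independent of $X$, and
$$[WW']=[W]+[W'],\qquad [\sigma W]=\sigma[W].$$

Fix a frame $V$ and define
$$d_n=[V]\cdot\sigma^n[V]\qquad(n\in\mathbb Z).$$
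Then $d_{-n}=d_n$. Also $d_0>0$, because $V$ maps $X$ birationally onto a surface of degree $d_0$.

If $W$ is another frame, clearing denominators gives $gW\subseteq V^c$ for some $g\in K^\times$ and some integer $c\ge1$. So $c[V]-[W]$ is effective, and it meets every nef class nonnegatively. The same holds with $V$ and $W$ exchanged. Consequently
$$[W]\cdot\sigma^n[W']\asymp d_n\quad\text{for any frames }W,W'.\tag{1}$$
In particular, the order of growth of $d_n$ does not depend on $V$. Taking $W=\sigma^{\pm1}V$ in the same comparison gives an integer $c$ with
$$d_{n\pm1}\le c\,d_n\quad\text{for all }n.\tag{2}$$
Since $d_0>0$, every $d_n$ is positive.

## 3. From degrees to dimensions

Let $C$ be a smooth projective curve. For a subspace $U\subset k(C)$, let $\deg U$ be the degree of the invertible sheaf $U\mathcal O_C$. Then $\deg(UU')=\deg U+\deg U'$ and $\dim U\le\deg U+1$.

**Lemma 1.** *Let $W,U\subset k(C)$ be subspaces with $\deg W=a$ and $\deg U=b>0$. Then*
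$$\dim WU\ge\Bigl(1+\frac b{a+b}\Bigr)\dim W.$$

*Proof.* Rescale $U$ so that $1\in U$. A general $f\in U$ then has exactly $b$ poles, counted with multiplicity. A quotient of two nonzero elements of $W$ has at most $a$ poles. For $r=\lfloor a/b\rfloor+1$, the function $f^r$ has more than $a$ poles, so $W\cap f^rW=0$.

Put $\delta=\dim(W+fW)-\dim W$. Adding $f^{i+1}W$ to a space that contains $f^iW$ raises its dimension by at most $\delta$. Therefore
$$2\dim W=\dim(W+f^rW)\le\dim(W+fW+\dots+f^rW)\le\dim W+r\delta.$$
Since $r\le(a+b)/b$, we get $\delta\ge\frac b{a+b}\dim W$. Finally, $W+fW\subseteq WU$. ∎

For a frame $V$, put
$$V_0=k,\qquad V_n=V\,\sigma(V)\cdots\sigma^{n-1}(V),\qquad s_n=d_0+\dots+d_n.$$

**Proposition 2.** *For every $n\ge1$,*
$$\dim V_n\le2+\sum_{0\le i,l<n}d_{i-l}\qquad\text{and}\qquad \dim V_{n+1}-\dim V_n\ge\prod_{i=1}^n\Bigl(1+\frac{d_i}{s_i}\Bigr).$$

*Proof.* Let $W$ be a frame and $X$ a model on which $W\mathcal O_X=\mathcal O_X(D)$ is invertible. For general $x\in W$, the divisor $C=\operatorname{div}(x)+D$ contains none of finitely many prescribed curves, because the linear system has no base points.

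Moreover, $C$ is a prime divisor. Indeed, $W$ embeds a dense open subset of $X$ in projective space, and no component of $C$ lies outside that subset. By Bertini's theorem, a general hyperplane section of an integral quasi-projective surface is integral, in any characteristic [Jo, Théorème 6.3].

We apply this observation twice. Degrees of subspaces of $k(C)$ are computed on the normalization of $C$.

*Upper bound.* Take $W=V_n$, and take $C$ not contained in the support of $D$. If $0\neq y\in W$ vanishes on $C$, then $y/x$ has no poles and is constant. So restriction to $C$ has kernel $kx$. Its image has degree $C\cdot D=[V_n]^2$. Hence $\dim V_n\le[V_n]^2+2$. Expanding $[V_n]=\sum_{i<n}\sigma^i[V]$ gives the first inequality.

*Lower bound.* Choose $X$ so that $\sigma^i(V)\mathcal O_X=\mathcal O_X(D_i)$ is invertible for $0\le i\le n$. Take $W=V$, and take $C$ not contained in the support of any $D_i$. Then $\sigma^i(V)$ restricts to a subspace $U_i\subset k(C)$ of degree $C\cdot D_i=d_i$.

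Restriction maps $V_{n+1}=V\sigma(V_n)$ onto $U_0U_1\cdots U_n$, and its kernel contains $x\,\sigma(V_n)$. Thus
$$\dim V_{n+1}-\dim V_n\ge\dim U_0U_1\cdots U_n.$$
Since $\deg(U_0\cdots U_{i-1})=s_{i-1}$, Lemma 1 shows that multiplying by $U_i$ increases the dimension by a factor of at least $1+d_i/s_i$. ∎

The curve depends on $n$, but the bound does not depend on the curve. This is why $k$ need not be uncountable.

**Corollary 3.** *If $d_n\asymp n^j$ with $j\geq0$, then $\dim V_n\asymp n^{j+2}$. If $d_n$ is exponential, so is $\dim V_n$.*

*Proof.* For $i\ge1$ put $u_i=d_i/s_i\in(0,1)$, and let $p_n=\prod_{i=1}^n(1+u_i)$.

Suppose that $d_n\asymp n^j$. The upper bound in Proposition 2 is $O(n^{j+2})$. We have $s_n\asymp n^{j+1}$, so $u_i=O(1/i)$ and $\prod_{i\ge1}(1-u_i^2)>0$. Since $1-u_i=s_{i-1}/s_i$,
$$p_n=\frac{s_n}{s_0}\prod_{i=1}^n(1-u_i^2)\asymp n^{j+1}.$$
Summing the lower bounds of Proposition 2 proves the first assertion.

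In general, (2) gives $s_i\le(c+1)s_{i-1}$. Hence
$$(1+u_i)^{c+1}\ge1+(c+1)\frac{d_i}{s_i}\ge1+\frac{d_i}{s_{i-1}}=\frac{s_i}{s_{i-1}}.$$
So $\dim V_{n+1}\ge p_n\ge(s_n/s_0)^{1/(c+1)}$, which proves the second assertion. ∎

## 4. The growth of the degrees

**Lemma 4.** *Suppose that $\sigma^m\theta=\theta$ for some $m\ge1$ and some nonzero $\theta\in\mathcal N$. If $\theta^2>0$, or if $\theta^2=\omega(\theta)=0$, then $\sigma$ is geometric.*

*Proof.* Among the models $X$ with $\theta\in N(X)$, choose one of least Picard number. The model $X'=\sigma^mX$ has the same Picard number, and $\theta\in N(X')$. We claim that $X'=X$.

Let $Y$ be a model of least Picard number dominating both, with morphisms $\pi:Y\to X$ and $\pi':Y\to X'$. If $\pi'$ is an isomorphism, then so is $\pi$, by comparing Picard numbers, and the claim holds.

Otherwise $\pi'$ contracts a $(-1)$-curve $E$, and $\theta\cdot E=0$. If $\pi$ also contracted $E$, both morphisms would factor through the blow-down of $E$, contrary to the choice of $Y$. So $C=\pi(E)$ is a curve. The class $\kappa_Y-\pi^*\kappa_X$ is that of an effective $\pi$-exceptional divisor, which does not contain $E$. The projection formula therefore gives
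$$\theta\cdot C=0,\qquad\omega(C)=\pi^*\kappa_X\cdot E\le\kappa_Y\cdot E=-1.$$
Under either hypothesis on $\theta$, these relations exclude $C\in\mathbb R\theta$. Hence $C^2<0$ by (H). Since also $\kappa_X\cdot C<0$, adjunction shows that $C$ is a $(-1)$-curve. Contract it by Castelnuovo's theorem. Since $\theta\cdot C=0$, the class $\theta$ descends to the contracted surface. This contradicts the choice of $X$ and proves the claim.

Let $g$ be the birational self-map of $X$ inducing $\sigma$. By the claim, $g^m$ is an automorphism. Let $Z\subseteq X^m$ be the closure of the image of $x\mapsto(x,gx,\dots,g^{m-1}x)$. It is a projective surface, birational to $X$ by the first projection. The automorphism
$$(x_0,\dots,x_{m-1})\mapsto(x_1,\dots,x_{m-1},g^mx_0)$$
of $X^m$ preserves $Z$ and induces $\sigma$ on its function field. ∎

**Proposition 5** (Diller–Favre). *Either $d_n$ is exponential, or $d_n\asymp n^j$ with $j\in\{0,1,2\}$. In the second case, $j=1$ if and only if $\sigma$ is not geometric.*

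*Proof.* Fix a model $X$, chosen with $\sigma X=X$ if $\sigma$ is geometric. By (1), we may assume that $h=[V]$ is a very ample class on $X$.

**Step 1: reduction to an integer matrix.** Each point on $X$ or infinitely near to $X$ determines a class in $\mathcal N$, that of the exceptional curve obtained by blowing it up. Let $\mathcal E=\mathcal E(X)$ be the set of these classes. By the usual formula for the divisor classes of a blow-up, they are pairwise orthogonal, have square $-1$, and give an orthogonal decomposition
$$\mathcal N=N(X)\oplus\bigoplus_{e\in\mathcal E}\mathbb Re.$$
The same decomposition holds over $\mathbb Z$ for the integral classes (see [Ha, V.3.2] and [Ma, Chapter V]).

Blowing up a point of $X$ removes exactly one element from $\mathcal E(X)$. Since some model dominates both $X$ and $\sigma X$, the sets $\mathcal E$ and $\sigma\mathcal E=\mathcal E(\sigma X)$ differ by finitely many elements. Partition $\mathcal E$ into three sets:

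- $\mathcal E_-$ consists of those $e$ with $\sigma^{-n}e\in\mathcal E$ for all $n\ge0$;
- $\mathcal E_+$ consists of those $e\notin\mathcal E_-$ with $\sigma^ne\in\mathcal E$ for all $n\ge0$;
- $\mathcal E_0$ consists of the rest.

Each element of $\mathcal E_0$ lies in a maximal run $e,\sigma e,\dots,\sigma^le$ of elements of $\mathcal E$, and this run is finite. The run is determined by its first term, which lies in the finite set $\mathcal E\setminus\sigma\mathcal E$. So $\mathcal E_0$ is finite.

Put $M=N(X)\oplus\operatorname{span}\mathcal E_0$ and $T=\operatorname{span}\mathcal E_+$. Then $M$ is finite-dimensional and $M\oplus T=\mathcal E_-^\perp$. Because $\sigma^{-1}\mathcal E_-\subseteq\mathcal E_-$ and $\sigma\mathcal E_+\subseteq\mathcal E_+$, the map $\sigma$ sends each of $M\oplus T$ and $T$ into itself. It therefore induces an endomorphism $P$ of $(M\oplus T)/T=M$, which preserves the lattice of integral classes.

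For $w\in M$ and $n\ge0$ we have $\sigma^nw-P^nw\in T$. Since $T$ is negative definite and orthogonal to $M$, we obtain $d_n=h\cdot P^nh$ and
$$(P^nw)^2\ge w^2,\quad\text{with equality only if }\sigma^nw=P^nw.\tag{3}$$

**Step 2: exponential or polynomial growth.** By (H), the formula $\|w\|^2=2(h\cdot w)^2/h^2-w^2$ defines a norm on $M$, with $\|w\|^2\ge(h\cdot w)^2/h^2$. Since $(P^nh)^2>0$ by (3), we get $d_n^2/h^2\le\|P^nh\|^2\le 2d_n^2/h^2$. Thus
$$\|P^nh\|\asymp d_n.$$

Let $\mu$ be the minimal polynomial of $P$ on the span of $h,Ph,P^2h,\dots$. It is monic with integer coefficients. Suppose that it has a root $\lambda$ with $|\lambda|>1$. Choose a nonzero complex-valued linear form $\ell$ on that span with $\ell\circ P=\lambda\ell$. Then $\ell(P^nh)=\lambda^n\ell(h)$, and necessarily $\ell(h)\ne0$. So $d_n$ is exponential.

Otherwise we use Kronecker's theorem: a nonzero algebraic integer whose conjugates all have modulus at most $1$ is a root of unity. It shows that $\mu(z)$ divides $z^m(z^m-1)^l$ for some $m,l\ge1$. Put
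$$\tau=\sigma^m,\qquad\Delta=P^m-1,\qquad v=P^mh.$$
Then $v^2>0$ and $\Delta^lv=0$. Let $j\ge0$ be maximal such that $\theta:=\Delta^jv\ne0$. We have
$$P^{m(n+1)}h=\sum_{i=0}^j\binom ni\Delta^iv,$$
so $d_{m(n+1)}\asymp n^j$. By (2), $d_n\asymp n^j$.

**Step 3: the exponent is at most $2$.** Since $P^m\theta=\theta$, (3) gives $\tau\theta=\theta$. Hence
$$\theta\cdot\Delta w=\theta\cdot(\tau w-w)=0\qquad(w\in M).\tag{4}$$
Suppose that $j\ge1$. Then $\theta^2=0$ by (4), and by (H) the function $|w|=\sqrt{-w^2}$ is a seminorm on $\theta^\perp$. The classes $\tau^{i+1}h-\tau^ih$ lie in $\theta^\perp$ and all have the same seminorm. The triangle inequality gives
$$2d_{mn}-2d_0=|\tau^nh-h|^2\le n^2|\tau h-h|^2.$$
Thus $j\le2$.

**Step 4: geometricity.** If $j=0$, then $\theta^2=v^2>0$, so $\sigma$ is geometric by Lemma 4.

If $j=2$, put $w=\Delta v$. Then $P^mw=w+\theta$, and $\theta\cdot w=\theta^2=0$ by (4). So $(P^mw)^2=w^2$, and (3) gives $\tau w=w+\theta$. Since $\omega$ is $\tau$-invariant, $\omega(\theta)=0$. Again $\sigma$ is geometric by Lemma 4.

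Finally, suppose that $j=1$ and that $\sigma$ is geometric. By our choice of $X$ we have $\sigma\mathcal E=\mathcal E$, so $T=0$ and $\tau v=P^mv=v+\theta$. From $(\tau v)^2=v^2$ and $\theta^2=0$ we get $v\cdot\theta=0$. This contradicts (H), because $v^2>0$. ∎

## 5. Proof of the theorem

Let $A\subseteq Q$ be big and locally finite. By Proposition 5, it suffices to prove two statements:

- if $d_n$ is exponential, then $A$ has exponential growth;
- if $d_n\asymp n^j$, then $\operatorname{GK}A=j+3$.

*Lower bound.* Write $A_m=Vut^m$ with $V$ a frame. Then
$$(A_m)^n=V\,\sigma^m(V)\cdots\sigma^{m(n-1)}(V)\,(ut^m)^n.$$
Apply Corollary 3 to $\sigma^m$, whose degree sequence is $(d_{mn})_n$. It shows that
$$\dim(k+A_m)^n=\sum_{i=0}^n\dim(A_m)^i$$
is exponential if $d_n$ is, and is $\asymp n^{j+3}$ if $d_n\asymp n^j$. In the first case $A$ has exponential growth, so $\operatorname{GK}A=\infty$. In the second case $\operatorname{GK}A\ge j+3$.

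*Upper bound.* Suppose that $d_n\asymp n^j$. Since $A_0$ is a finite-dimensional domain over the algebraically closed field $k$, we have $A_0=k$. So every subspace $S\subset A$ lies in $k+Wt+\dots+Wt^l$ for some frame $W$ and some $l$. For $i\ge1$ we have $Wt^i\subseteq W_it^i=(Wt)^i$. Hence
$$S^n\subseteq\bigoplus_{i=0}^{ln}W_it^i.$$
By Corollary 3 the right side has dimension $O(n^{j+3})$. Thus $\operatorname{GK}A\le j+3$, which completes the proof. ∎

**Exact order of growth.** Suppose that $A$ is finitely generated and $d_n\asymp n^j$. Taking $S$ to generate $A$ gives
$$\bigoplus_{n\geq 0}(A_m)^n\subseteq A\subseteq\bigoplus_{n\geq 0}W_nt^n.$$
Corollary 3 then yields $\sum_{i\le n}\dim A_i\asymp n^{j+3}$, as stated in the introduction.

**Rogalski's growth data.** For uncountable $k$, [Ro, Theorem 7.1] expresses $\operatorname{GK}A$ through the pair $(\rho,j)$ defined by $\|(\sigma^n)^*\|\asymp n^j\rho^n$, where $(\sigma^n)^*$ is birational pullback on $N(X)$. It states that $A$ has exponential growth if $\rho>1$, and that $\operatorname{GK}A=j+3$ if $\rho=1$.

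The projection formula gives $a\cdot(\sigma^n)^*b=a\cdot\sigma^nb$ for $a,b\in N(X)$. Let $a$ and $b$ run through a basis of very ample classes, each of which is the class of a frame. Then (1) gives $\|(\sigma^n)^*\|\asymp d_n$. So the argument above also proves that more precise statement, over every algebraically closed field.

## References

[AV] M. Artin and M. Van den Bergh, *Twisted homogeneous coordinate rings*, J. Algebra 133 (1990), 249–271.

[BD] J. Blanc and J. Déserti, *Degree growth of birational maps of the plane*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015); arXiv:1109.6810.

[BFJ] S. Boucksom, C. Favre and M. Jonsson, *Degree growth of meromorphic surface maps*, Duke Math. J. 141 (2008), 519–538.

[Ca] S. Cantat, *Sur les groupes de transformations birationnelles des surfaces*, Ann. of Math. 174 (2011), 299–340.

[DF] J. Diller and C. Favre, *Dynamics of bimeromorphic maps of surfaces*, Amer. J. Math. 123 (2001), 1135–1169.

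[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[Jo] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progress in Mathematics 42, Birkhäuser, 1983.

[KK] K. Kaveh and A. G. Khovanskii, *Mixed volume and an extension of intersection theory of divisors*, Mosc. Math. J. 10 (2010), 343–375.

[LU] A. Lonjou and C. Urech, *Actions of Cremona groups on CAT(0) cube complexes*, Duke Math. J. 170 (2021); arXiv:2001.00783.

[Ma] Yu. I. Manin, *Cubic Forms*, 2nd ed., North-Holland, 1986.

[Ro] D. Rogalski, *GK-dimension of birationally commutative surfaces*, Trans. Amer. Math. Soc. 361 (2009), 5921–5945; arXiv:0707.3643.

[RZ] D. Rogalski and J. J. Zhang, *Canonical maps to twisted rings*, Math. Z. 259 (2008); arXiv:math/0409405.
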